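\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Equivariant log concavity of Kazhdan-Lusztig coefficients}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
We prove that, for every matroid and every group of symmetries, the quadratic coefficient of the equivariant Kazhdan-Lusztig polynomial embeds in the symmetric square of the linear coefficient. As a consequence, the log concavity conjecture and its equivariant refinement hold for all matroids of rank $r$ if and only if $r\leq 6$. For the symmetric reciprocal plane $X_n$, we prove the conjectured inequalities between Kronecker products in total degree at most $(n-3)/2$, and we prove them on any given isotypic component in all but at most eight total degrees.
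\end{quote}}

\section{Introduction}

Fix a loopless matroid $M$ of rank $r$ and a finite group $W$ acting on it. Let
$$P_M^W(t)=\sum_i C_i(M)\,t^i$$
be the {\bf equivariant Kazhdan-Lusztig polynomial} of Gedeon, Proudfoot, and Young \cite{GPY}, which depends only on the action of $W$ on the lattice of flats. We abbreviate $C_i:=C_i(M)$. The numbers $c_i:=\dim C_i$ are the coefficients of the Kazhdan-Lusztig polynomial $P_M(t)$ of \cite{EPW}. A direct sum indexed by flats will be regarded as a representation of $W$ by inducing from the stabilizers. We will use the following facts \cite{GPY,PXY,Pro,BHMPW}.

\begin{theorem}\label{known}
Each $C_i$ is an honest representation, and $C_0$ is the trivial representation of dimension one.
\begin{enumerate}
\item[{\em (1)}] If $r>0$, then $C_i=0$ for all $i\geq r/2$.
\item[{\em (2)}] The polynomial $Z_M^W(t):=\bigoplus_F\sum_i C_i(M/F)\,t^{\rk F+i}$, where $F$ runs over all flats, satisfies $Z_M^W(t)=t^rZ_M^W(t^{-1})$.
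\end{enumerate}
\end{theorem}

Write $U\leq U'$ if $U$ is isomorphic to a subrepresentation of $U'$. It was conjectured in \cite[5.3]{GPY} that
\begin{equation}\tag{$L_{i,j}$}
C_{i-1}\otimes C_{j+1}\;\leq\; C_i\otimes C_j\qquad\text{for all $1\leq i\leq j$.}
\end{equation}
For the trivial group, this is the log concavity conjecture \cite[2.5]{EPW}. Cheng and Liu \cite{CL} have shown that the conjecture is false in general. This leaves two questions: whether any of the inequalities holds for every matroid, and whether they hold for the basic examples. Our first theorem answers the first question.

\begin{theorem}\label{main}
The following statements hold.
\begin{enumerate}
\item[{\em (1)}] For every $M$ and $W$, we have $C_2\leq\Sym^2C_1$. In particular, $(L_{1,1})$ holds and
$$c_2\leq\binom{c_1+1}{2}.$$
\item[{\em (2)}] If $r\leq 6$, then all of the inequalities $(L_{i,j})$ hold. For every $r\geq 7$, there is a matroid of rank $r$ with $c_2^2<c_1c_3$.
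\end{enumerate}
\end{theorem}

The first example in the subject is the uniform matroid of rank $n-1$ on $n$ elements, with $W=S_n$. Here $C_i=\IH^{2i}(X_n)$, where $X_n\subset\C^n$ is the {\bf symmetric reciprocal plane}, the zero locus of the elementary symmetric polynomial of degree $n-1$. Proudfoot, Wakefield, and Young \cite{PWY} proved that
$$\IH^{2i}(X_n)\cong V_{[n-2i,2^i]}\qquad\text{for $0\leq i\leq n/2-1$},$$
that the other groups vanish, and that the dimensions are log concave. The inequalities $(L_{i,j})$ thus become statements about Kronecker coefficients. For a partition $\nu$, let $w(\nu)$ be the number of boxes in its first three columns.

\begin{theorem}\label{plane}
Let $C_i=\IH^{2i}(X_n)$, and fix $1\leq i\leq j$.
\begin{enumerate}
\item[{\em (1)}] If $i+j\leq\frac{n-3}{2}$, then $C_{i-1}\otimes C_{j+1}\leq C_i\otimes C_j$.
\item[{\em (2)}] For arbitrary $i+j$, the multiplicity of $V_\nu$ in $C_{i-1}\otimes C_{j+1}$ is at most its multiplicity in $C_i\otimes C_j$, except possibly when
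$$\nu_5\leq 3\qquad\text{and}\qquad -2\leq 2(i+j)-2n+w(\nu)\leq 12.$$
\end{enumerate}
\end{theorem}

\begin{remark}
Polo \cite{Polo} showed that every polynomial with nonnegative integer coefficients and constant term 1 is a Kazhdan-Lusztig polynomial of a symmetric group. For matroids, $c_1=0$ forces $P_M(t)=1$ \cite[2.14]{EPW}. Theorem \ref{main}(1) is a quantitative form of this rigidity, analogous to the Macaulay inequality $g_2\leq\binom{g_1+1}{2}$ for polytopes. It is asymptotically sharp: the direct sum of $c$ copies of the graphic matroid of $K_4$ has $P_M(t)=(1+t)^c$, so that $c_2=\binom{c_1}{2}$.
\end{remark}

\begin{remark}
The new part of Theorem \ref{main}(2) is the positive statement. The example in rank 7 is an instance of the construction of Cheng and Liu \cite{CL}, and we include it to show that the bound on the rank is exact.
\end{remark}

\begin{remark}
The dimensions $c_i$ are known to be log concave for uniform matroids \cite{XZ}, and $P_M(t)$ is real-rooted for sparse paving matroids \cite{Zha}. For uniform matroids, the inequalities $(L_{i,j})$ are known with the tensor product replaced by the induction product \cite{GLXYZ}. For the tensor product itself, the evidence that we know of is the computer verification in \cite{GPY} for rank and corank at most 15. Related conjectures, with results in low degree, appear in \cite{MMPR,Gui}.
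\end{remark}

\begin{remark}
The proof of Theorem \ref{plane} shows along the way that the two-row representations $V_{[n-a,a]}$ satisfy all of the inequalities $(L_{i,j})$, with no restriction on the degree (Lemma \ref{tworow}). Up to a shift of index and a twist by the sign character, these are the coefficients of the equivariant inverse Kazhdan-Lusztig polynomial of the same matroid \cite{GXY}. That polynomial therefore satisfies all of the inequalities as well.
\end{remark}

\begin{remark}
Our results fall short of a complete answer in two places. We do not know whether $(L_{1,j})$ holds for all matroids when $j\geq 2$. We also do not prove the full conjecture for $X_n$: for each $\nu$ with $\nu_5\leq 3$, Theorem \ref{plane}(2) leaves up to eight values of $i+j$ undecided.
\end{remark}

The paper has three further sections. In Section \ref{sec:quad}, we prove Theorem \ref{main} by writing down explicit quadratic forms on the set of hyperplanes. In Section \ref{sec:der}, we express $\IH^{2i}(X_n)\otimes\IH^{2j}(X_n)$ in terms of two branching problems for $\GL_4$. In Section \ref{sec:sol}, we compare the branching multiplicities and deduce Theorem \ref{plane}.

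\section{Quadrics}\label{sec:quad}

This section contains the proof of Theorem \ref{main}. We may assume that $M$ is simple, with ground set $E$. Let $L^k$ be the set of flats of rank $k$. The vector spaces that we construct are defined over $\Q$, so as representations they are isomorphic to their duals.

Let $A$ be the vector space with a basis element $d_H$ for each hyperplane $H$. For $e\in E$, put
$$y_e:=\sum_{H\not\ni e}d_H\in A,$$
and let $Y\subset A$ be the span of these vectors. The dual of $A/Y$ is
$$K(M):=\Big\{\varphi:L^{r-1}\to\Q\;\Big|\;\sum_{H\not\ni e}\varphi(H)=0\;\text{ for all $e\in E$}\Big\}.$$
The following lemma is a form of a classical result \cite{Gre,DW}.

\begin{lemma}\label{linear}
If $r\geq 2$, then the vectors $y_e$ are linearly independent, and $C_1\cong A/Y\cong K(M)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_e a_ey_e=0$, and let $f(F):=\sum_{e\notin F}a_e$. Then $f$ vanishes on hyperplanes. If $F$ has corank at least 2, then the flats $F'$ that cover $F$ partition $E\smallsetminus F$, so $f(F)=\sum_{F'}\big(f(F)-f(F')\big)$. There are at least two such flats, so descending induction shows that $f$ vanishes on every proper flat. Hence $a_e=f(\emptyset)-f(\{e\})=0$.

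Comparing the coefficients of $t$ and $t^{r-1}$ in Theorem \ref{known}(2) gives $C_1\oplus\Q[E]\cong A$, and the second statement follows.
\end{proof}

If $r\leq 4$, then $C_2=0$ and Theorem \ref{main}(1) is clear. Suppose that $r\geq 5$. Comparing the coefficients of $t^2$ and $t^{r-2}$ in Theorem \ref{known}(2), and using Theorem \ref{known}(1), we find that
\begin{equation}\label{pal}
C_2\;\oplus\;\Q[L^2]\;\oplus\;\bigoplus_{e\in E}C_1(M/e)\;\;\cong\;\;\Q[L^{r-2}]\;\oplus\bigoplus_{G\in L^{r-3}}C_1(M/G).
\end{equation}
We will compare the two sides of \eqref{pal} with the representation
$$R:=\Sym^2A\,\big/\operatorname{span}\{y_ed_H\mid e\notin H\}.$$

\begin{lemma}\label{upper}
We have $R\leq\Sym^2C_1\oplus\Q[L^2]\oplus\bigoplus_{e\in E}C_1(M/e)$.
\end{lemma}

\begin{proof}
Consider the filtration $YY\subset YA\subset R$, where $YY$ and $YA$ are the spans in $R$ of the indicated products. The relations that define $R$ are multiples of elements of $Y$, so $R/YA\cong\Sym^2(A/Y)\cong\Sym^2C_1$.

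Fix $e\in E$. Let $A_e$ be the quotient of $A$ by the vectors $d_H$ with $e\notin H$. This is the analogue of $A$ for the matroid $M/e$, and multiplication by $y_e$ induces a map $A_e\to R$. The image of $y_e$ in $A_e$ is zero. For $f\neq e$, the image of $y_f$ in $A_e$ is the vector attached to the point $e\vee f$ of $M/e$.

It follows that $y_e^2=0$ in $R$, and that $y_ey_f=y_ey_{f'}$ whenever $e\vee f=e\vee f'$. Since also $y_ey_f=y_fy_e$, the product $y_ey_f$ depends only on the flat $e\vee f$. Thus $YY$ is a quotient of $\Q[L^2]$. It also follows, by Lemma \ref{linear} applied to each $M/e$, that $YA/YY$ is a quotient of $\bigoplus_eC_1(M/e)$.
\end{proof}

The opposite bound rests on a positivity property of matroids of rank 3.

\begin{lemma}\label{rank3}
Let $N$ be a simple matroid of rank 3, and put $a_H:=|H|-1$ for each line $H$. Suppose that $\varphi\in K(N)$ satisfies
$$a_H\varphi(H')+a_{H'}\varphi(H)=0\qquad\text{whenever $H\cap H'=\emptyset$.}$$
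Then $\varphi=0$.
\end{lemma}

\begin{proof}
Let $s:=\sum_H\varphi(H)$. Since $\varphi\in K(N)$, we have $\sum_{H\ni e}\varphi(H)=s$ for every point $e$. Fix a line $H$. Any other line meets $H$ in at most one point, so
$$\sum_{H'\cap H=\emptyset}\varphi(H')=\big(s-\varphi(H)\big)-|H|\big(s-\varphi(H)\big)=a_H\big(\varphi(H)-s\big).$$
Let $b_H\geq 0$ be the sum of $a_{H'}$ over the lines $H'$ that are disjoint from $H$. Summing the hypothesis over these lines gives $a_H^2\big(\varphi(H)-s\big)+b_H\varphi(H)=0$, that is,
$$\varphi(H)=\frac{a_H^2}{a_H^2+b_H}\;s.$$
Thus every value of $\varphi$ is a positive multiple of $s$. The sum of $\varphi$ over the nonempty set of lines that avoid a given point is zero, so $s=0$ and $\varphi=0$.
\end{proof}

\begin{lemma}\label{lower}
We have $\Q[L^{r-2}]\oplus\bigoplus_{G\in L^{r-3}}C_1(M/G)\leq R$.
\end{lemma}

\begin{proof}
The dual space $R^*$ consists of the symmetric functions $p(H,H')$ of two hyperplanes such that
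\begin{equation}\label{row}
\sum_{H'\not\ni e}p(H,H')=0\qquad\text{whenever $e\notin H$.}
\end{equation}
We construct two families of such functions.

First, let $F\in L^{r-2}$, and let $m$ be the number of hyperplanes that contain $F$. Put
$$p_F(H,H'):=1-(m-1)\,\delta_{H,H'}$$
if $F\subset H\cap H'$, and $p_F(H,H'):=0$ otherwise. If $F\subset H$ and $e\notin H$, then exactly $m-1$ of the hyperplanes containing $F$ avoid $e$, and $H$ is one of them. Hence \eqref{row} holds.

Second, let $G\in L^{r-3}$, and let $N$ be the simplification of $M/G$. We identify the lines of $N$ with the hyperplanes that contain $G$, and define $a_H$ as in Lemma \ref{rank3}. For any point of $N$, the sum of $a_H$ over the lines through it is one less than the number of points of $N$. The sum $\mu$ of $a_H$ over the lines that avoid a point is therefore independent of the point. For $\varphi\in K(N)$, put
$$p_{G,\varphi}(H,H'):=a_H\varphi(H')+a_{H'}\varphi(H)-\mu\,\delta_{H,H'}\,\varphi(H)$$
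if $G\subset H\cap H'$, and $p_{G,\varphi}(H,H'):=0$ otherwise. If $G\subset H$ and $e\notin H$, then the sum in \eqref{row} is $0+\mu\varphi(H)-\mu\varphi(H)=0$.

Together, these families define a $W$-equivariant linear map
$$\Q[L^{r-2}]\oplus\bigoplus_{G\in L^{r-3}}K(M/G)\longrightarrow R^*.$$
By Lemma \ref{linear}, it suffices to show that this map is injective. Suppose that
$$\sum_F\lambda_Fp_F+\sum_Gp_{G,\varphi_G}=0.$$
Fix $G\in L^{r-3}$, and evaluate at a pair of hyperplanes with $H\cap H'=G$. No flat of rank $r-2$ and no other flat of rank $r-3$ is contained in $G$, so we obtain $a_H\varphi_G(H')+a_{H'}\varphi_G(H)=0$. Such pairs are exactly the pairs of disjoint lines of $N$, so $\varphi_G=0$ by Lemma \ref{rank3}. Evaluating next at two distinct hyperplanes that contain $F$, we obtain $\lambda_F=0$.
\end{proof}

We can now prove Theorem \ref{main}. Equation \eqref{pal} and Lemmas \ref{upper} and \ref{lower} give
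$$C_2\oplus\Q[L^2]\oplus\bigoplus_eC_1(M/e)\;\leq\;R\;\leq\;\Sym^2C_1\oplus\Q[L^2]\oplus\bigoplus_eC_1(M/e).$$
Cancelling the common summands proves part (1). If $r\leq 6$, then $C_{j+1}=0$ for all $j\geq 2$, so $(L_{1,1})$ is the only inequality that needs proof.

It remains to give the example, for which we follow the method of \cite{CL}. Regard the projective space $\mathbb{P}^6(\mathbb{F}_7)$ as the union of $\mathbb{F}_7^6$ and a hyperplane at infinity. Choose a plane $\Pi$ at infinity and a subset $B\subset\mathbb{F}_7$ of size 5. Let $D:=B^6\cup\Pi$, and let $M$ be the matroid of rank 7 on the points outside of $D$.

Every line that is not contained in $\Pi$ has at least two points outside of $D$. Hence every linear subspace $S\subset\mathbb{F}_7^7$ with $\mathbb{P}(S)\not\subset D$ is spanned by elements of $M$, and these subspaces are the nonempty flats. The contraction of $M$ at such a flat is a projective geometry, whose Kazhdan-Lusztig polynomial is 1 \cite[2.14]{EPW}. Therefore
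$$Z_M(t)=\sum_St^{\dim S}+\Big(P_M(t)-\sum_{\mathbb{P}(S)\subset D}t^{\dim S}\Big),$$
where both sums include the zero subspace. The first sum is palindromic of degree 7, and the expression in parentheses has degree at most 3. By Theorem \ref{known}(2), that expression vanishes. Thus
$$P_M(t)=1+(5^6+57)\,t+57\,t^2+t^3,$$
and $57^2<5^6+57$. Adding coloops raises the rank without changing $P_M(t)$, which finishes the proof of Theorem \ref{main}.\qed

\section{Deriving the product formula}\label{sec:der}

We now turn to $X_n$, and write $C_i=\IH^{2i}(X_n)$. The calculation in this section is a version of Littlewood's formula for stable Kronecker products \cite{Lit}, carried out for a fixed value of $n$.

We use the notation of \cite[Chapter I]{Mac}, and write $\ch$ for the Frobenius characteristic. For an integer $m$ and a partition $\mu$, let $s_{[m,\mu]}$ be the Jacobi-Trudi determinant of the sequence $(m,\mu_1,\mu_2,\ldots)$. Expansion along the first row gives
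\begin{equation}\label{JT}
s_{[m,\mu]}=\sum_{k\geq 0}(-1)^kh_{m+k}\,s_{\mu/(1^k)}.
\end{equation}
If $m\geq\mu_1$, this is a Schur function, and if $m=\mu_1-1$, it is zero. If $m\leq\mu_1-2$, then reordering the rows shows that it is either zero or $\pm s_\alpha$ for a partition $\alpha$ with $\alpha_1=\mu_1-1$.

Given a finite list $z$ of variables, define a class function on $S_n$ by
$$B_z(\sigma):=\prod_{\text{cycles $\gamma$ of $\sigma$}}\Big(1-\sum_k(-z_k)^{|\gamma|}\Big),$$
and let $\Lambda_z:=\prod_k(1+z_k)$.

\begin{lemma}\label{frob}
We have
$$\ch B_z=\sum_\mu s_{\mu'}(z)\,h_{n-|\mu|}\,s_\mu\qquad\text{and}\qquad\ch\big(B_z/\Lambda_z\big)=\sum_\mu s_{\mu'}(z)\,s_{[n-|\mu|,\mu]}.$$
\end{lemma}

\begin{proof}
The symmetric function $\ch B_z$ is the degree $n$ part of
$$\exp\Big(\sum_{k\geq1}\frac{p_k}{k}\Big)\,\exp\Big(\sum_{k\geq1}(-1)^{k-1}\frac{p_k(z)\,p_k}{k}\Big),$$
so the first formula is the dual Cauchy identity. The second follows from the first by the expansion $1/\Lambda_z=\sum_k(-1)^kh_k(z)$, the Pieri rule, and \eqref{JT}.
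\end{proof}

Let $x=(x_1,x_2)$ and $y=(y_1,y_2)$. We write $(x,y)$ for the list of all four variables, and $xy$ for the list of the four products $x_ky_l$. For partitions $\alpha$ and $\beta$ with at most four rows, define
$$N_{i,j}(\alpha,\beta):=\text{the coefficient of }\,s_{[i,i]}(x)\,s_{[j,j]}(y)\,\text{ in the Schur expansion of }\,s_\alpha(x,y)\,s_\beta(xy).$$
This is zero unless $|\alpha|+2|\beta|=2(i+j)$. Let $\widetilde C_i$ be the representation of $S_n$ with characteristic $h_{n-2i}\,s_{[2^i]}$. By the Pieri rule, $C_i\leq\widetilde C_i$.

\begin{proposition}\label{product}
For $0\leq i,j\leq n/2-1$, we have
\begin{align}
\ch(C_i\otimes C_j)&=\sum_{\mu,\beta}N_{i,j}(\mu',\beta)\;s_\beta\;s_{[n-|\beta|-|\mu|,\,\mu]},\label{prod1}\\
\ch(\widetilde C_i\otimes\widetilde C_j)&=\sum_{\mu,\beta}N_{i,j}(\mu',\beta)\;s_\beta\;s_\mu\,h_{n-|\beta|-|\mu|},\label{prod2}
\end{align}
where $\mu$ has at most four columns and $\beta$ has at most four rows.
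\end{proposition}

\begin{proof}
By Lemma \ref{frob}, the characters of $\widetilde C_i$ and $C_i$ are the coefficients of $s_{[i,i]}(x)$ in $B_x$ and $B_x/\Lambda_x$, respectively. A cycle of length $k$ contributes to $B_xB_y$ the factor
$$1-(-1)^kp_k(x,y)+p_k(xy).$$
By the Cauchy identity, it follows that
$$\ch(B_xB_y)=\sum_\beta s_\beta(xy)\;s_\beta\;\ch B_{(x,y)},$$
where the last factor is taken for the group $S_{n-|\beta|}$. Now apply Lemma \ref{frob} with $z=(x,y)$, note that $\Lambda_x\Lambda_y=\Lambda_{(x,y)}$, and extract the coefficient of $s_{[i,i]}(x)s_{[j,j]}(y)$.
\end{proof}

\section{Comparing the coefficients}\label{sec:sol}

To prove Theorem \ref{plane}, we will show that $N_{i-1,j+1}\leq N_{i,j}$. We study the factors $s_\beta(xy)$ and $s_\alpha(x,y)$ in turn. The first is governed by Kronecker products of two-row shapes. Formulas for these products appear in \cite{RW,Ros}, but the inequality that we need is easiest to read from the Weyl character formula.

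\begin{lemma}\label{tworow}
If $1\leq p\leq q\leq m/2-1$, then
$$V_{[m-p+1,\,p-1]}\otimes V_{[m-q-1,\,q+1]}\;\leq\;V_{[m-p,\,p]}\otimes V_{[m-q,\,q]}.$$
\end{lemma}

\begin{proof}
Let $\beta$ be a partition of $m$. For $p,q\leq m/2$, the multiplicity of $V_\beta$ in $V_{[m-p,p]}\otimes V_{[m-q,q]}$ is the coefficient of $s_{[m-p,p]}(x)s_{[m-q,q]}(y)$ in $s_\beta(xy)$ \cite[I.7]{Mac}. Equivalently, it is the coefficient of $u^pv^q$ in $(1-u)(1-v)\,s_\beta(1,u,v,uv)$. We may therefore assume that $\beta$ has at most four rows. The difference $\Delta$ between the multiplicities of $V_\beta$ on the right and on the left is the coefficient of $u^pv^{q+1}$ in
$$(v-u)(1-u)(1-v)\,s_\beta(1,u,v,uv).$$
Put $l_k:=\beta_k+4-k$. The Weyl denominator at $(1,u,v,uv)$ is $uv(1-u)^2(1-v)^2(1-uv)(u-v)$. Hence, with $P:=p+1$ and $Q:=q+2$, the number $\Delta$ is the coefficient of $u^Pv^Q$ in
\begin{equation}\label{weyl}
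\frac{-1}{(1-u)(1-v)(1-uv)}\;\sum_{\pi\in S_4}\operatorname{sgn}(\pi)\;u^{l_{\pi(2)}+l_{\pi(4)}}\;v^{l_{\pi(3)}+l_{\pi(4)}}.
\end{equation}

We have $P<Q\leq m/2+1$ and $l_1+l_2+l_3+l_4=m+6$. A term can therefore contribute only if each of its two exponents is less than half of $l_1+l_2+l_3+l_4$. This forces the exponents to lie among
$$e_1:=l_3+l_4\;<\;e_2:=l_2+l_4\;<\;e_3:=\min(l_2+l_3,\;l_1+l_4).$$
For integers $e<f$, let $T(e,f)$ be the coefficient of $u^Pv^Q$ in
$$\frac{u^ev^f-u^fv^e}{(1-u)(1-v)(1-uv)}.$$
Whichever sum attains the minimum in $e_3$, the signs in \eqref{weyl} give
$$\Delta=T(e_1,e_2)+T(e_2,e_3)-T(e_1,e_3).$$
Expanding the denominator and using $P<Q$, we find that
$$T(e,f)=\#\{k\geq 0\mid e\leq P-k<f\leq Q-k\}.$$
An integer $k$ that is counted by $T(e_1,e_3)$ is counted by $T(e_2,e_3)$ if $e_2\leq P-k$, and by $T(e_1,e_2)$ otherwise. Thus $\Delta\geq 0$.
\end{proof}

For integers $|b|\leq a$, let $U_{a,b}:=\Sym^{a+b}\C^2\boxtimes\Sym^{a-b}\C^2$, a representation of $\SL_2\times\SL_2$. Let $\alpha$ be a partition of even size with at most four rows. Restrict the corresponding representation of $\GL_4$ to $\GL_2\times\GL_2$. Let $\Gamma_\alpha(a,b)$ be the Laurent polynomial in which the coefficient of $\tau^h$ is the multiplicity of $U_{a,b}$ in the part where the degree in $x$ exceeds the degree in $y$ by $2h$. Put
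$$\lambda_1:=\tfrac{\alpha_1+\alpha_2-\alpha_3-\alpha_4}{2},\qquad\lambda_2:=\tfrac{\alpha_1-\alpha_2+\alpha_3-\alpha_4}{2},\qquad\lambda_3:=\tfrac{\alpha_1-\alpha_2-\alpha_3+\alpha_4}{2}.$$
Write $[k]:=\tau^{k-1}+\tau^{k-3}+\cdots+\tau^{1-k}$ for $k>0$, and $[k]:=0$ for $k\leq 0$. Under the isomorphism $\mathfrak{sl}_4\cong\mathfrak{so}_6$, Tsukamoto's branching rule from $\mathfrak{so}_6$ to $\mathfrak{so}_2\oplus\mathfrak{so}_4$ \cite{Tsu} says that
\begin{equation}\label{tsu}
\Gamma_\alpha(a,b)=\tau^{\operatorname{sgn}(b\lambda_3)\min(|b|,|\lambda_3|)}\;\big[\lambda_1-\max(\lambda_2,a)+1\big]\;\big[\min(\lambda_2,a)-\max(|\lambda_3|,|b|)+1\big].
\end{equation}

\begin{lemma}\label{string}
For $0\leq k\leq a$, the sum of $\Gamma_\alpha(a,b)$ over $b\in\{-k,-k+2,\ldots,k\}$ is the character of a representation of $\SL_2$.
\end{lemma}

\begin{proof}
Let $c:=|\lambda_3|$ and $m:=\min(\lambda_2,a)$. If $m<c$, the sum is zero, so assume that $m\geq c$. The middle factor in \eqref{tsu} is a character of $\SL_2$ that does not depend on $b$, and the range of summation is symmetric. It therefore suffices to treat
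$$G:=\sum_b\tau^{\operatorname{sgn}(b)\min(|b|,c)}\,\big[m-\max(c,|b|)+1\big].$$
Considering separately the cases $b>c$, $|b|\leq c$, and $b<-c$, we see that the coefficient of $\tau^h$ in the summand indexed by $b$ is 1 if
$$|h-b|\leq m-c,\qquad|h+b|\leq m+c,\qquad h-b\equiv m-c\pmod 2,$$
and that it is 0 otherwise. The coefficient of $\tau^h$ in $G$ thus vanishes unless $h\equiv k+m-c\pmod 2$. For such $h$, it is the number of integers $b\equiv k\pmod 2$ in
$$[-k,\,k]\;\cap\;[h-m+c,\;h+m-c]\;\cap\;[-h-m-c,\;-h+m+c].$$
All six endpoints are congruent to $k$ modulo 2. The number in question is therefore $\max\big(0,\,1+\ell(h)/2\big)$, where $\ell(h)$ is the least right endpoint minus the greatest left endpoint. The function $\ell$ is even and concave, so it is weakly decreasing in $|h|$. Hence $G$ is a character of $\SL_2$.
\end{proof}

\begin{proposition}\label{monotone}
If $1\leq i\leq j$, then $N_{i-1,j+1}(\alpha,\beta)\leq N_{i,j}(\alpha,\beta)$ for all $\alpha$ and $\beta$.
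\end{proposition}

\begin{proof}
Both sides vanish unless $|\alpha|+2|\beta|=2(i+j)$, so we assume this; in particular, $|\alpha|$ is even. The polynomial $s_\beta(xy)$ has the same degree in $x$ and in $y$. As a character of $\SL_2\times\SL_2$, it therefore involves only the representations $U_{a,b}$ with integer indices, say with multiplicities $\gamma(a,b)$. Each $U_{a,b}$ is self-dual, so $N_{i,j}(\alpha,\beta)$ and $N_{i-1,j+1}(\alpha,\beta)$ are the coefficients of $\tau^{i-j}$ and $\tau^{i-j-2}$ in
\begin{equation}\label{total}
\sum_{a,b}\gamma(a,b)\,\Gamma_\alpha(a,b).
\end{equation}

The number $\gamma(a,b)$ is the multiplicity of $V_\beta$ in the tensor product of the two-row representations whose rows differ in length by $a+b$ and by $a-b$, and it is zero if these shapes do not exist. For fixed $a$, it is an even function of $b$, supported on a single residue class modulo 2. Lemma \ref{tworow} says that $\gamma(a,b+2)\leq\gamma(a,b)$ for $b\geq 0$. Thus $\gamma(a,\cdot)$ is a nonnegative integer combination of the indicator functions of sets $\{-k,-k+2,\ldots,k\}$. By Lemma \ref{string}, the sum \eqref{total} is a character of $\SL_2$. Since $i-j\leq 0$, the inequality follows.
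\end{proof}

We now finish the proof of Theorem \ref{plane}. We may assume that $j+1\leq n/2-1$, since otherwise $C_{j+1}=0$. By \eqref{prod1} and Proposition \ref{monotone}, the difference
$$\ch(C_i\otimes C_j)-\ch(C_{i-1}\otimes C_{j+1})$$
is a nonnegative combination of products $s_\beta\,s_{[m,\mu]}$ in which $\beta$ has at most four rows and
$$\mu_1\leq 4,\qquad m=n-|\beta|-|\mu|,\qquad 2|\beta|+|\mu|=2(i+j).$$

Suppose that $s_\nu$ has a negative coefficient in this difference. Then it has a negative coefficient in one of the products. For that product, we must have $m\leq\mu_1-2\leq 2$ and $s_{[m,\mu]}=-s_\alpha$, where $\alpha_1\leq 3$ and $|\alpha|=n-|\beta|$. By the Littlewood-Richardson rule, $\alpha\subset\nu$ and every column of $\nu/\alpha$ has at most four boxes. It follows that $\nu_5\leq 3$ and $n-|\beta|\leq w(\nu)$, and so
\begin{equation}\label{low}
2(i+j)=n+|\beta|-m\;\geq\;2n-w(\nu)-2.
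\end{equation}
Since $w(\nu)\leq n$, this gives $2(i+j)\geq n-2$, which proves part (1).

For part (2), note that $V_\nu$ must also occur in $C_{i-1}\otimes C_{j+1}$, and hence in $\widetilde C_{i-1}\otimes\widetilde C_{j+1}$. By \eqref{prod2}, there are then partitions $\beta\subset\nu$ and $\mu$ such that $\beta$ has at most four rows, $|\beta|+|\mu|\leq n$, and $2|\beta|+|\mu|=2(i+j)$. At least $w(\nu)-12$ boxes of $\nu$ lie below its fourth row, so $|\beta|\leq n-w(\nu)+12$. Therefore
$$2(i+j)\;\leq\;n+|\beta|\;\leq\;2n-w(\nu)+12.$$
Together with \eqref{low} and the inequality $\nu_5\leq 3$, this proves part (2).\qed

\end{document}
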